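\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\der}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\hu}{\widehat{\mathfrak{u}}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\TAut}{{\rm TAut}}
\newcommand{\UAut}{{\rm UAut}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}

\title{Automorphisms of the Lie algebras of triangular polynomial derivations over an arbitrary commutative ring}
\author{Claude}
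\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every commutative ring $K$ and every $n\geq 2$, we determine the automorphism group $G_n$ of the Lie algebra $\gu_n$ of triangular derivations of $K[x_1,\ldots,x_n]$. Bavula did this for fields of characteristic zero. Each automorphism is given by one explicit formula, in terms of a triangular substitution, a closed 1-form and certain series in divided derivatives. Over a field of characteristic $p>0$, the group $G_n$ is an iterated semi-direct product with the factor $\GL_\infty(K[x_1^p,\ldots,x_{n-2}^p])$. We also find the automorphism groups of the Lie algebra $\gu_\infty$ and of its completion, and all Lie ring isomorphisms between these algebras.

\medskip

{\em Key Words: Lie algebra, Lie ring, triangular derivation, automorphism, positive characteristic, divided derivative, centroid.}

{\em Mathematics subject classification 2020: 17B40, 17B50, 17B66, 17B30.}

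$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item A chain of characteristic ideals of the Lie algebra $\gu_n$.
\item The centralizer and the normalizer of the Lie algebra $\gu_m$.
\item The group $G_n$ and the canonical decomposition of its elements.
\item The group $G_n$ over torsion-free rings and in prime characteristic.
\item The automorphism groups of the Lie algebras $\gu_\infty$ and $\hu_\infty$.
\item Isomorphisms of the Lie rings of triangular derivations.
\end{enumerate}
\end{abstract}

\section{Introduction}

The following notation is fixed in the paper: $K$ is an {\em arbitrary} nonzero commutative ring with $1$; $A^*$ is the unit group of a ring $A$; $\N=\{0,1,\ldots\}$; $P_i=K[x_1,\ldots,x_i]$, with $P_0=K$; $\der_i=\der/\der x_i$; $\der^{[\alpha]}$ is the divided derivative, $\der^{[\alpha]}(x^\beta)=\binom{\beta}{\alpha}x^{\beta-\alpha}$, and $\der_i^{[j]}=\der^{[je_i]}$ where the $e_i$ are the unit vectors;
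$$C_i=\{h\in P_i\,|\,\der_1(h)=\cdots=\der_i(h)=0\}=\bigoplus_{\beta\in\N^i}\{\la\in K\,|\,\beta_1\la=\cdots=\beta_i\la=0\}\,x^\beta$$
is the ring of {\em constants} of $P_i$;
$$\gu_n=\gu_n(K)=\bigoplus_{i=1}^nP_{i-1}\der_i=\{v\in\Der_K(P_n)\,|\,v(x_i)\in P_{i-1}\ \text{for all } i\}$$
is the {\em Lie algebra of triangular derivations}; and $G_n=\Aut_K(\gu_n)$. The substitutions $x_i\mapsto\la_ix_i+a_i$ with $\la_i\in K^*$ and $a_i\in P_{i-1}$ form the group $\TAut_K(P_n)=\mT^n\ltimes\UAut_K(P_n)$, where $\mT^n$ is defined by $a_i=0$ and $\UAut_K(P_n)$ by $\la_i=1$. We call $K$ {\em torsion-free} if its additive group is so. In that case $C_i=K$. If $pK=0$ for a prime $p$ then $C_i=K[x_1^p,\ldots,x_i^p]$.

{\bf Bavula's theorem}. Let $K$ be a field of characteristic zero. By (Theorem 5.3, \cite{Bav-Aut}),
\begin{equation}\label{Bav}
G_n=\mT^n\ltimes(\UAut_K(P_n)_n\rtimes(\mF_n'\times\mE_n)),
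\end{equation}
where $\UAut_K(P_n)_n$ is the image of $\UAut_K(P_n)$ in $G_n$, $\mF_n'\simeq(1+t^2K[[t]],\cdot)$ and $\mE_n\simeq(tK[[t]],+)^{n-2}$. Over such a field, all monomorphisms of $\gu_n$ are bijective \cite{Bav-Mon}.

Other coefficient rings occur naturally. The ring $\gu_n(\Z)$ is the integral Lie ring of partitions of \cite{ACG}, and a truncated version of $\gu_n(\Z/p\Z)$ is the Lie algebra associated with a Sylow $p$-subgroup of the symmetric group of degree $p^n$ \cite{SN}. For the linear analogue of $\gu_n$, the Lie ring of niltriangular matrices, automorphisms over general rings were studied by Levchuk \cite{Lev}. As far as we know, $G_n$ has been determined only over fields of characteristic zero. We remove all hypotheses on $K$. After that we remove the finiteness of $n$ and the $K$-linearity of the automorphisms.

{\bf The group $G_n$ over an arbitrary ring}. Let $n\geq2$ and $m:=n-1$, so that $\gu_n=\gu_m\oplus P_m\der_n$. The answer has three ingredients.

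(i) $\Delta_m$ is the set of $K$-algebra endomorphisms $\s$ of $P_m$ such that, for all $i$,
\begin{equation}\label{Delta}
\s(x_i)=\la_ix_i+a_i+\nu_i,\quad \la_i\in C_{i-1}^*,\quad a_i\in P_{i-1},\quad \nu_i\in C_i\cap x_i^2P_i\ \text{is nilpotent}.
\end{equation}
It is a group (Proposition \ref{tri}). If $K$ is reduced or torsion-free then $\Delta_m=\TAut_K(P_m)$. We write $D_m$ for its subgroup defined by $a_m=\nu_m=0$, so $D_m\simeq C_{m-1}^*\rtimes\Delta_{m-1}$, where $\Delta_0=\{1\}$. For $a\in P_{m-1}$, the element $\tau(a)\in\Delta_m$ fixes $P_{m-1}$ pointwise and sends $x_m$ to $x_m+a$.

(ii) For $1\leq k\leq m$, $H_{k,m}$ is the set of maps $P_k\to P_m$ given by the (infinite) series
\begin{equation}\label{adm}
f=\sum_{\alpha\in\N^k}f_\alpha\der^{[\alpha]},\quad f_\alpha\in C_m,\quad (\alpha_j+1)f_\alpha=0\ \text{ whenever } i<j\leq k \text{ and }\alpha_i\neq0.
\end{equation}
The set $H_m:=H_{m,m}$ is a ring, and its units are found in Proposition \ref{units}. We put
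$$\mE_n:=\bigoplus_{i=2}^m\{s_i\in H_{i-1,m}\,|\,s_i(1)=0\}.$$

(iii) $\Omega_m$ is the additive group of closed 1-forms $\omega=\sum_{i=1}^m\omega_idx_i$, where $\omega_i\in P_m$ and $\der_i(\omega_j)=\der_j(\omega_i)$. As usual, $\omega(v)=\sum_i\omega_iv(x_i)$.

\begin{itemize}
\item (Theorem \ref{main}) {\em For every $K$ and every $n\geq2$,
$$G_n=(\Omega_m\times\mE_n)\rtimes\big((H_m^*\,\tau(P_{m-1}))\rtimes D_m\big).$$
The automorphisms of $\gu_n$ are exactly the maps
\begin{equation}\label{formula}
v+h\der_n\ \mapsto\ \s v\s^{-1}+\s\Big(f(h)+\omega(v)+\sum_{i=2}^ms_i(v(x_i))\Big)\der_n\qquad(v\in\gu_m,\ h\in P_m),
\end{equation}
where $\s\in\Delta_m$, $f\in H_m^*$, $\omega\in\Omega_m$ and $(s_i)\in\mE_n$. These data are unique once $\s(x_m)$ is normalized modulo $C_m$.}
\end{itemize}

{\bf Torsion-free rings and prime characteristic}. These two cases cover all integral domains, and they behave very differently.

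\begin{itemize}
\item (Theorem \ref{tf}) {\em Formula (\ref{Bav}) holds over every $\Q$-algebra. It holds over every torsion-free ring if power series are replaced by divided power series and $\UAut_K(P_n)_n$ by $\Omega_m\rtimes\UAut_K(P_m)$.}
\item (Theorem \ref{charp}) {\em Over a field of characteristic $p>0$ (including $p=2$),
$$G_n=(\Omega_m\times\mE_n)\rtimes\Big(\big(((1+J)\rtimes\GL_\infty(K[x_1^p,\ldots,x_{n-2}^p]))\rtimes\tau(R)\big)\rtimes(K^*\times\TAut_K(P_{n-2}))\Big),$$
where $J$ is an explicit ideal of $H_m$ with $J^p=0$, and $R$ is spanned by the monomials of $P_{n-2}$ that are not $p$-th powers. The group $G_n$ contains every countable group, and $\UAut_K(P_n)_n$ is not normal in it.}
\end{itemize}
Here $\GL_\infty(A)$ is the group of all automorphisms of a free $A$-module of countably infinite rank.

{\bf Infinitely many variables and Lie ring isomorphisms}. The Lie algebras $\gu_\infty=\bigoplus_{i\geq1}P_{i-1}\der_i$ and $\hu_\infty=\prod_{i\geq1}P_{i-1}\der_i$ of derivations of $P_\infty=\bigcup_iP_i$ were studied in \cite{Bav-Gen}. For them the series and the forms disappear.

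\begin{itemize}
\item (Theorem \ref{inf}) {\em $\Aut_K(\hu_\infty)$ is the group of substitutions (\ref{Delta}) in infinitely many variables, and $\Aut_K(\gu_\infty)$ is an explicit subgroup of it.}
\item (Theorem \ref{ring}) {\em For $2\leq n\leq\infty$, the Lie ring $\gu_n(K)$ determines $n$ and $K$. Each of its automorphisms is a product of an automorphism of the ring $K$, a $K$-linear automorphism and a central automorphism.}
\end{itemize}

{\bf The method}. The proof of (\ref{Bav}) in \cite{Bav-Aut} uses division by factorials and the fact that the ideals of $\gu_n$ form a chain \cite{Bav-Gen}. Neither is available here. In characteristic $p$ the ideal $K\der_n$ is not characteristic, and the ideals $\bigoplus_{j\geq i}P_{j-1}\der_j$ do not form the derived series. The key step is to prove that the latter ideals are characteristic nevertheless (Theorem \ref{chain}). For $i=2$ we do it by a degree estimate, which is valid for merely additive maps and for all rings. As this ideal is $\gu_{n-1}(K[x_1])$, induction gives the rest. So general rings are useful even when $K$ is a field.

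The problem then reduces to finding the 1-cocycles of $\gu_m$ with values in $P_m$ and the normalizer of $\gu_m$ in the group $\GL(P_m)$ of all $K$-linear bijections of $P_m$. The second key step is that every element of this normalizer is multiplicative up to an operator commuting with $\gu_m$ (Theorem \ref{norm}). The idea of building automorphisms from series in the derivatives is taken from \cite{Bav-Aut}, but our proofs do not rely on the results of that paper.

\section{A chain of characteristic ideals of the Lie algebra $\gu_n$}

In this section we show that every Lie ring isomorphism respects the natural filtration of a triangular algebra.

By a {\em triangular algebra over $K$} we mean $L=\gu_n(K)$, of {\em rank} $n\geq1$, or one of $\gu_\infty(K)$ and $\hu_\infty(K)$, of rank $\infty$. It is abelian iff its rank is $1$. Each $P_k$ is stable under $L$, so
$$L_i:=\{v\in L\,|\,v(P_{i-1})=0\}$$
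is an ideal and $L/L_{k+1}=\gu_k$. Let the rank be at least $2$. The elements of $L_2$ kill $x_1$, and $x_1L_2\subseteq L_2$. In fact, $L_2$ is the triangular algebra over the ring $K[x_1]$ in the variables $x_2,x_3,\ldots$, and $(L_2)_i=L_{i+1}$. In particular,
\begin{equation}\label{bil}
[x_1a,b]=[a,x_1b]\quad\text{for all } a,b\in L_2.
\end{equation}
A homomorphism of {\em Lie rings} is an additive map that preserves the bracket.

\begin{lemma}\label{key}
Let $L$ be a triangular algebra of rank at least $2$ over $K$, and let $K'$ be a commutative ring. Every surjective homomorphism of Lie rings $\pi:L\to\gu_2(K')$ maps $L_2$ into $\gu_2(K')_2$.
\end{lemma}

{\it Proof}. Write $\gu_2(K')=K'\der_y\oplus K'[y]\der_z$ and $\pi(u)=r(u)\der_y+q(u)\der_z$. Put $s(u):=\der_y(q(u))$. The maps $r$, $q$, $s$ are additive, and
\begin{equation}\label{rs}
r([u,v])=0,\qquad q([u,v])=r(u)s(v)-r(v)s(u)\qquad(u,v\in L).
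\end{equation}
Fix $a\in L_2$. We must show that $r(a)=0$. The elements $a_1:=[\der_1,x_1a]$ and $a_2:=[\der_1,a]$ of $L_2$ satisfy $a=a_1-x_1a_2$ and $r(a_1)=r(a_2)=0$. By (\ref{bil}), $[a,b]=[a_1,b]-[a_2,x_1b]$ for all $b\in L_2$. Applying $q$ and using (\ref{rs}), we get
$$r(a)s(b)=r(b)s(a)-r(b)s(a_1)+r(x_1b)s(a_2).$$
Let $M$ be the $K'$-submodule of $K'[y]$ generated by $s(a)$, $s(a_1)$, $s(a_2)$ and $s(\der_1)$. We have shown that $r(a)s(u)\in M$ for all $u\in L_2\cup\{\der_1\}$. By (\ref{rs}), $r(a)q([u,v])\in M$ for all $u,v\in L_2\cup\{\der_1\}$. These brackets generate $[L,L]$ as an additive group, because
$$[\la\der_1+b,\la'\der_1+b']=[\der_1,\la b'-\la'b]+[b,b']\qquad(\la,\la'\in K,\ b,b'\in L_2).$$
Hence $r(a)q([L,L])\subseteq M$. As $\pi$ is surjective, $q([L,L])$ contains $ky^{k-1}$ for all $k\geq1$. The elements of $M$ have bounded degree, so $kr(a)=0$ for all large $k$. Two consecutive values of $k$ give $r(a)=0$. $\Box$

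\begin{theorem}\label{chain}
Let $L$ and $L'$ be triangular algebras over $K$ and $K'$, and let $\theta:L\to L'$ be an isomorphism of Lie rings. Then the ranks are equal and $\theta(L_i)=L_i'$ for all $i$.
\end{theorem}

{\it Proof}. If one rank is $1$ then both algebras are abelian, and there is nothing to prove. Otherwise, Lemma \ref{key} for the composition $L\to L'\to L'/L_3'=\gu_2(K')$ gives $\theta(L_2)\subseteq L_2'$. By symmetry, $\theta(L_2)=L_2'$. These are triangular algebras over $K[x_1]$ and $K'[x_1]$, so the argument can be repeated. $\Box$

\section{The centralizer and the normalizer of the Lie algebra $\gu_m$}

In this section $m\geq1$, and $\gu_m$ is regarded as a set of operators on $P_m$. We find its centralizer in $\End_K(P_m)$ and its normalizer
$$N_m:=\{g\in\GL(P_m)\,|\,g\gu_mg^{-1}=\gu_m\}.$$
Since $C_m$ is the common kernel of the elements of $\gu_m$, we have $g(C_m)=C_m$ for all $g\in N_m$.

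{\bf The ring $H_m$}. For $k=m$ and a field of characteristic zero, the next statement is (Proposition 3.16, \cite{Bav-Gen}).

\begin{proposition}\label{hom}
$\Hom_{\gu_m}(P_k,P_m)=H_{k,m}$ for $1\leq k\leq m$. In particular, $\End_{\gu_m}(P_m)=H_m$.
\end{proposition}

{\it Proof}. A $K$-linear map $f:P_k\to P_m$ has a unique expansion $\sum_{\alpha\in\N^k}f_\alpha\der^{[\alpha]}$ with $f_\alpha\in P_m$: the coefficients are found from the values $f(x^\alpha)$ by induction on $|\alpha|$. Since $\der_jf-f\der_j=\sum\der_j(f_\alpha)\der^{[\alpha]}$, the map $f$ commutes with $\der_1,\ldots,\der_m$ iff all $f_\alpha\in C_m$.

Assume this, and let $a\in P_{j-1}$. If $j>k$ then both products of $f$ and $a\der_j$ vanish on $P_k$. If $j\leq k$ and $h\in P_k$ then $f(a\der_j(h))=(f\der_j)(ah)$ and $a\der_j(f(h))=a\,(f\der_j)(h)$. So $f$ commutes with $P_{j-1}\der_j$ iff the map
$$f\der_j=\sum_\alpha(\alpha_j+1)f_\alpha\der^{[\alpha+e_j]}$$
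is $P_{j-1}$-linear. For $i<j$, its commutator with $x_i$ is $\sum_{\alpha_i\neq0}(\alpha_j+1)f_\alpha\der^{[\alpha+e_j-e_i]}$. These commutators vanish iff (\ref{adm}) holds. $\Box$

\begin{proposition}\label{units}
\begin{enumerate}
\item Let $K$ be torsion-free. Then $H_{k,m}=\{\sum_{j\geq0}\la_j\der_k^{[j]}\,|\,\la_j\in K\}$, and an element of $H_m$ is a unit iff $\la_0\in K^*$.
\item Let $pK=0$ for a prime $p$. Restriction to $C_m$ is a split surjection of rings $H_m\to\End_{C_{m-1}}(C_m)$. Its kernel is $J=\{f\in H_m\,|\,f_{lpe_m}=0\text{ for all }l\in\N\}$, and $J^p=0$. Hence
$$H_m^*=(1+J)\rtimes\GL_\infty(C_{m-1}).$$
\item Let $K$ be arbitrary. Then $f\in H_m$ is a unit iff $f(1)$ becomes a unit of $K\otimes_\Z\Q$ and, for every prime $p$, the reduction of $f$ modulo $p$ is bijective on $(K/pK)[x_1^p,\ldots,x_m^p]$. (For a zero ring the condition is empty.)
\end{enumerate}
\end{proposition}

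{\it Proof}. 1. Here $C_m=K$, and (\ref{adm}) with $j=k$ says that $f_\alpha=0$ unless $\alpha\in\N e_k$. A unit $f$ is bijective on $C_m=K$, where it acts as $\la_0$. The converse holds because $f-\la_0$ is locally nilpotent.

2. Let $f\in H_m$. It preserves $C_m$. As $f\der_m$ is $P_{m-1}$-linear, $f$ is $P_{m-1}$-linear on $\der_m(P_m)$, and this module contains $\ker(\der_m)=P_{m-1}[x_m^p]=P_{m-1}C_m$. In particular, the restriction homomorphism is well defined.

The space $W=\bigoplus_{j<p}P_{m-1}x_m^j$ is a $\gu_m$-submodule of $P_m$, and $P_m=C_m\otimes_{C_{m-1}}W$ with $\gu_m$ acting on the second factor. So $A\mapsto A\otimes1$ is a splitting. The $C_{m-1}$-module $C_m$ is free on the elements $x_m^{lp}$, $l\in\N$.

If $\alpha\notin p\N^m$ then $\der^{[\alpha]}$ kills $C_m$. If $\alpha\in p\N^m\setminus p\N e_m$ then $f_\alpha=(\alpha_m+1)f_\alpha=0$. Thus $f$ acts on $C_m$ as $\sum_lf_{lpe_m}\der_m^{[lp]}$, and the kernel is $J$. An element $f\in J$ kills $P_{m-1}C_m=\ker(\der_m)$ and commutes with $\der_m$. Therefore it maps $\ker(\der_m^{j+1})$ into $\ker(\der_m^j)$. Since $\der_m^p=0$, we get $J^p=0$.

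3. An element of $H_m=\End_{\gu_m}(P_m)$ is a unit iff it is bijective. Call a $K$-module $M$ {\em good} if $f\otimes1$ is bijective on $P_m\otimes_KM$. By statements 1 and 2, the conditions say that $K\otimes\Q$ and all $K/pK$ are good. They are clearly necessary.

Suppose they hold. Then all $K/pK$-modules are good. Since $P_m$ is free, if two terms of a short exact sequence are good then so is the third. A directed union of good modules is good. Hence every module which is torsion over $\Z$ is good. This applies to the kernel and the cokernel of $K\to K\otimes\Q$, and so $K$ is good. $\Box$

\medskip

{\bf The group $\Delta_m$}. We use Gilmer's theorem \cite{Gil}: {\em for a commutative ring $A$, the $A$-algebra endomorphism $x\mapsto\sum b_kx^k$ of $A[x]$ is bijective iff $b_1\in A^*$ and $b_k$ is nilpotent for all $k\geq2$.} The next proposition extends (Theorem 3.7, \cite{Bav-Aut}).

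\begin{proposition}\label{tri}
The set $\Delta_m$ is the group of all $K$-algebra automorphisms of $P_m$ that belong to $N_m$.
\end{proposition}

{\it Proof}. Let $\s\in\Delta_m$. By Gilmer's theorem and induction, $\s$ restricts to an automorphism of each $P_i$. For $w\in\Der_K(P_m)$,
$$w(\s(x_i))=\la_iw(x_i)+\sum_{j<i}\der_j(a_i)w(x_j).$$
By induction on $i$, the conditions $w(x_i)\in P_{i-1}$ (for all $i$) are equivalent to the conditions $w(\s(x_i))\in P_{i-1}$ (for all $i$). So $w\in\gu_m$ iff $\s^{-1}w\s\in\gu_m$, that is, $\s\in N_m$.

Conversely, let $\s\in N_m$ be an algebra automorphism, and put $L=\gu_m$. Conjugation by $\s$ preserves each $L_i$ (Theorem \ref{chain}), and $P_{i-1}=\{h\in P_m\,|\,hL_i\subseteq L_i\}$ for $i\leq m$. Hence $\s(P_i)=P_i$ for all $i$. By Gilmer's theorem, $\s(x_i)=\la_ix_i+a_i+\nu_i$ with $\la_i\in P_{i-1}^*$, $a_i\in P_{i-1}$ and a nilpotent $\nu_i\in x_i^2P_i$. Since $\s^{-1}\der_j\s\in\gu_m$, we have $\der_j(\s(x_i))\in P_{i-1}$ for all $j$. Comparing powers of $x_i$, we get $\der_j(\la_i)=\der_j(\nu_i)=0$. The inverse of a constant is a constant, so $\s\in\Delta_m$. $\Box$

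\begin{lemma}\label{same}
Two elements $\s,\s'\in\Delta_m$ induce the same automorphism of $\gu_m$ iff they agree on $P_{m-1}$ and $\s'(x_m)-\s(x_m)\in C_m$.
\end{lemma}

{\it Proof}. As $\s(C_m)=C_m$, we may assume that $\s=1$. Suppose that $\s'$ commutes with $\gu_m$. For $a\in P_{m-1}$,
$$\s'(a)=\s'(a\der_m(x_m))=a\der_m(\s'(x_m))=a\s'(1)=a.$$
Then $v(\s'(x_m))=\s'(v(x_m))=v(x_m)$ for all $v\in\gu_m$, so $\s'(x_m)-x_m\in C_m$. Conversely, the two conditions imply that the derivations $\s'^{-1}v\s'$ and $v$ agree on $x_1,\ldots,x_m$. $\Box$

\medskip

{\bf The group $N_m$}. The elements of $N_m$ are only assumed to be linear. They nevertheless induce no automorphisms of $\gu_m$ other than the changes of variables.

\begin{theorem}\label{norm}
\begin{enumerate}
\item $H_m^*$ is a normal subgroup of $N_m$, and $N_m=\Delta_mH_m^*$.
\item $N_m=(H_m^*\,\tau(P_{m-1}))\rtimes D_m$ and $H_m^*\cap\tau(P_{m-1})=\tau(C_{m-1})$.
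\item If $P_{m-1}=C_{m-1}\oplus R$ for an additive subgroup $R$ then $N_m=(H_m^*\rtimes\tau(R))\rtimes D_m$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. By Proposition \ref{hom}, $H_m^*$ is the kernel of the action of $N_m$ on $\gu_m$. Let $g\in N_m$. By Theorem \ref{chain}, conjugation by $g$ preserves the ideal $P_{m-1}\der_m$. So there are $t\in\GL(P_{m-1})$ and an automorphism $v\mapsto v'$ of $\gu_{m-1}$ (where $\gu_0:=0$) such that
$$g(a\der_m)g^{-1}=t(a)\der_m,\qquad gvg^{-1}\in v'+P_{m-1}\der_m\qquad(a\in P_{m-1},\ v\in\gu_{m-1}).$$

{\em Step 1: $\mu:=t(1)$ is a unit, and $\rho:=\mu^{-1}t$ is an algebra automorphism of $P_{m-1}$.} For $b\in P_{m-1}$ put $y_b:=\der_m(g(bx_m))$. Applying $g$ to $ab=(a\der_m)(bx_m)$ gives
\begin{equation}\label{gab}
g(ab)=t(a)y_b\qquad(a,b\in P_{m-1}).
\end{equation}
In particular, $g(a)=t(a)y_1$. As $g$ is injective and $t$ is bijective, no nonzero element of $P_{m-1}$ annihilates $y_1$. Let $a_0:=t^{-1}(1)$. By (\ref{gab}), $y_b=g(a_0b)=t(a_0b)y_1$. Substituting this into (\ref{gab}) and cancelling $y_1$, we obtain
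$$t(ab)=t(a)t(a_0b).$$
For $a=1$ this reads $t(b)=\mu\,t(a_0b)$. The choice $b=a_0$ shows that $\mu$ is a unit. Hence $t(ab)=\mu^{-1}t(a)t(b)$, as required.

{\em Step 2: we may assume that $t=1$ and $v'=v$ for all $v$.} Conjugating $[v,a\der_m]=v(a)\der_m$ by $g$ gives $v'(t(a))=t(v(a))$. The case $a=1$ shows that $\mu\in C_{m-1}^*$. Then $v'=\rho v\rho^{-1}$, and so $\rho\in\Delta_{m-1}$ by Proposition \ref{tri}. Extend $\rho$ to $\s\in D_m$ by $\s(x_m)=\mu^{-1}x_m$. Then $\s(a\der_m)\s^{-1}=\rho(a)\mu\der_m=t(a)\der_m$ and $\s v\s^{-1}=v'$. Replace $g$ by $\s^{-1}g$.

{\em Step 3: $g\in\tau(P_{m-1})H_m^*$.} Now $g$ commutes with $P_{m-1}\der_m$, and $gvg^{-1}=v+c(v)\der_m$ for $v\in\gu_{m-1}$, where $c(v)\in P_{m-1}$. The element $y_1=g(1)$ lies in $C_m$, and $g(a)=ay_1$ for $a\in P_{m-1}$. Put $h:=g^{-1}(x_my_1)$. Then
$$v(h)=g^{-1}\big((v+c(v)\der_m)(x_my_1)\big)=g^{-1}(c(v)y_1)=c(v).$$
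Setting $x_m=0$, we get $c(v)=v(h_0)$ for $h_0:=h|_{x_m=0}\in P_{m-1}$. The automorphism $\tau(-h_0)$ commutes with $P_{m-1}\der_m$ and conjugates $v$ into $v+v(h_0)\der_m$. Thus $\tau(h_0)g$ commutes with $\gu_m$, that is, it lies in $H_m^*$.

2. The elements of $\Delta_m$ with $\nu_m=0$ form the subgroup $\tau(P_{m-1})\rtimes D_m$. By statement 1 and Lemma \ref{same}, this subgroup maps onto $N_m/H_m^*$ with kernel $\tau(C_{m-1})$. Hence $N_m/H_m^*\simeq(P_{m-1}/C_{m-1})\rtimes D_m$, and statement 2 follows.

3. By statement 2, $H_m^*\tau(P_{m-1})=H_m^*\rtimes\tau(R)$. $\Box$

\section{The group $G_n$ and the canonical decomposition of its elements}

This section contains the proof of the main result, Theorem \ref{main}. Here and in the next section, $n\geq2$ and $m=n-1$.

{\bf The group of cocycles}. Let $Z^1$ be the additive group of $K$-linear maps $c:\gu_m\to P_m$ such that
\begin{equation}\label{coc}
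c([u,v])=u(c(v))-v(c(u))\qquad(u,v\in\gu_m).
\end{equation}
We identify $\omega\in\Omega_m$ with the map $v\mapsto\omega(v)$, and $(s_i)\in\mE_n$ with the map $v\mapsto\sum_is_i(v(x_i))$. Over a field of characteristic zero, the cocycles vanishing on $\der_1,\ldots,\der_m$ were found in (Section 4, \cite{Bav-Aut}) by splitting them into module homomorphisms. We do the same.

\begin{proposition}\label{Z1}
$Z^1=\Omega_m\oplus\mE_n$, and $\mE_n=\{c\in Z^1\,|\,c(\der_1)=\cdots=c(\der_m)=0\}$.
\end{proposition}

{\it Proof}. For any 1-form $\omega$,
$$u(\omega(v))-v(\omega(u))-\omega([u,v])=\sum_{i,j}u(x_i)v(x_j)(\der_i(\omega_j)-\der_j(\omega_i)),$$
so $\Omega_m\subseteq Z^1$. If $c\in Z^1$ then $\sum c(\der_i)dx_i$ is closed by (\ref{coc}), and it is the only form that agrees with $c$ on $\der_1,\ldots,\der_m$. It remains to prove the second equality.

Let $c$ be a $K$-linear map vanishing on all $\der_i$. Define $s_i:P_{i-1}\to P_m$ by $s_i(a)=c(a\der_i)$. Then $s_i(1)=0$, and so $s_1=0$. Condition (\ref{coc}) amounts to
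\begin{equation}\label{coc2}
s_i(b\der_j(a))=b\der_j(s_i(a))-a\der_i(s_j(b))\qquad(j\leq i,\ a\in P_{i-1},\ b\in P_{j-1}).
\end{equation}
The case $a=1$ says that $\der_is_j=0$ for all $j\leq i$. Given this, (\ref{coc2}) says that $s_i$ commutes with $P_{j-1}\der_j$ for $j\leq i$. Together, these conditions mean exactly that each $s_i$ is a homomorphism of $\gu_m$-modules. Now apply Proposition \ref{hom}. $\Box$

\medskip

{\bf The group $G_n$}. The bracket of $\gu_n=\gu_m\oplus P_m\der_n$ is
$$[u+h\der_n,v+h'\der_n]=[u,v]+(u(h')-v(h))\der_n.$$
Hence $g\in N_m$ and $c\in Z^1$ define the automorphisms
$$\widehat g:v+h\der_n\mapsto gvg^{-1}+g(h)\der_n,\qquad\theta_c:v+h\der_n\mapsto v+(h+c(v))\der_n.$$
In this way $N_m$ and $Z^1$ become subgroups of $G_n$, and
\begin{equation}\label{act}
\widehat g\,\theta_c\,\widehat g^{-1}=\theta_{g\cdot c},\quad\text{where}\quad(g\cdot c)(v)=g(c(g^{-1}vg)).
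\end{equation}

\begin{theorem}\label{main}
Let $K$ be any nonzero commutative ring, $n\geq2$ and $m=n-1$.
\begin{enumerate}
\item $G_n=Z^1\rtimes N_m=(\Omega_m\times\mE_n)\rtimes\big((H_m^*\,\tau(P_{m-1}))\rtimes D_m\big)$.
\item The elements of $G_n$ are exactly the maps (\ref{formula}) with $\s\in\Delta_m$, $f\in H_m^*$, $\omega\in\Omega_m$ and $(s_i)\in\mE_n$.
\item {\rm (The canonical decomposition.)} Let $R$ be a set of representatives for $P_{m-1}/C_{m-1}$. Each element of $G_n$ has exactly one presentation (\ref{formula}) in which $\s(x_m)\in C_{m-1}^*x_m+R$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $\theta\in G_n$. By Theorem \ref{chain}, $\theta$ preserves $P_m\der_n$, and the standard argument for split abelian extensions applies. Namely, $\theta(h\der_n)=g(h)\der_n$ for some $g\in\GL(P_m)$, and $\theta$ induces an automorphism $\overline\theta$ of $\gu_m$. Applying $\theta$ to $[v,h\der_n]=v(h)\der_n$ gives $\overline\theta(v)g=gv$. Hence $g\in N_m$, and $\theta\widehat g^{-1}$ is the identity both on $P_m\der_n$ and modulo $P_m\der_n$. It is therefore of the form $v+h\der_n\mapsto v+(h+c(v))\der_n$ for a $K$-linear map $c$. It preserves the bracket, so $c\in Z^1$. Clearly $Z^1\cap N_m=\{1\}$, and $Z^1$ is normal by (\ref{act}). The second equality follows from Proposition \ref{Z1} and Theorem \ref{norm}.(2).

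2. By statement 1 and Theorem \ref{norm}.(1), the elements of $G_n$ are the products $\widehat\s\,\theta_c\,\widehat f$ with $\s\in\Delta_m$, $c\in Z^1$ and $f\in H_m^*$. For $c=\omega+(s_i)$, this product is the map (\ref{formula}).

3. An element $\s\in\Delta_m$ occurs in a presentation of $\theta$ iff it induces $\overline\theta$. By Lemma \ref{same}, exactly one such $\s$ satisfies the normalization. Then $\widehat\s^{-1}\theta$ determines $f$ and $c$, and $c$ determines $\omega$ and $(s_i)$. $\Box$

\medskip

Since nilpotents are allowed in $K$, the theorem also describes the derivations of $\gu_n$.

\begin{corollary}
The $K$-derivations of $\gu_n$ are exactly the maps
$$v+h\der_n\mapsto[\delta,v]+(\delta(h)+\varphi(h)+c(v))\der_n,$$
where $\varphi\in H_m$, $c\in\Omega_m\oplus\mE_n$, and $\delta\in\Der_K(P_m)$ satisfies $\delta(x_i)\in C_{i-1}x_i+P_{i-1}+C_i$ for all $i$.
\end{corollary}

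{\it Proof}. Let $K'=K[\varepsilon]/(\varepsilon^2)$. A linear map $D$ is a derivation iff $1+\varepsilon D$ is an automorphism of $\gu_n(K')$. Choose $R$ containing $0$, and use the representatives $R+\varepsilon R$ over $K'$. By Theorem \ref{main}.(3), an automorphism is the identity modulo $\varepsilon$ iff it can be given by $\s=1+\varepsilon\delta$, $f=1+\varepsilon\varphi$ and a cocycle $\varepsilon c$. For this $\s$, condition (\ref{Delta}) is the stated condition on $\delta$. Take the coefficient of $\varepsilon$ in (\ref{formula}). $\Box$

\section{The group $G_n$ over torsion-free rings and in prime characteristic}

In this section Theorem \ref{main} is refined for two classes of rings, and the results are compared with (\ref{Bav}).

{\bf Torsion-free rings}. By Proposition \ref{units}.(1), $\mE_n=\bigoplus_{i=2}^m\{\sum_{j\geq1}\la_j\der_{i-1}^{[j]}\,|\,\la_j\in K\}$. Put
$$\mF_n':=\Big\{1+\sum_{j\geq2}\la_j\der_m^{[j]}\,\Big|\,\la_j\in K\Big\}\subseteq H_m^*.$$
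The image of the torus $\mT^n$ in $G_n$ is $\mT^m\times K^*\subseteq N_m$, where $K^*$ is the group of scalar operators.

\begin{theorem}\label{tf}
Let $K$ be torsion-free.
\begin{enumerate}
\item $U_n:=\Omega_m\rtimes\UAut_K(P_m)$ is a normal subgroup of $G_n$, and $G_n=\mT^n\ltimes(U_n\rtimes(\mF_n'\times\mE_n))$.
\item If $K$ is a $\Q$-algebra then $U_n=\UAut_K(P_n)_n$, and (\ref{Bav}) holds.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. We have $\tau(\la)=\sum_j\la^j\der_m^{[j]}$ for $\la\in K$, so $H_m^*=K^*\times\tau(K)\times\mF_n'$. Also $\Delta_m=\TAut_K(P_m)$, and $\Delta_m\cap H_m^*=\tau(K)$ by Lemma \ref{same}. On $P_k$, an element of $\UAut_K(P_m)$ commutes with $\der_k$, hence with all $\der_k^{[j]}$. The torus normalizes $\mF_n'$. Thus
$$N_m=\mT^n\ltimes(\UAut_K(P_m)\times\mF_n').$$

Consider the action (\ref{act}). The group $\Omega_m$ consists of the cocycles that extend to $P_m$-linear maps on $\Der_K(P_m)$, so it is stable under $\Delta_m$. Each $f\in H_m^*$ is $P_{m-1}$-linear, so $f\cdot\omega=\sum f(\omega_i)dx_i$. Hence $\Omega_m$ is normal in $G_n$. The torus preserves $\mE_n$ by Proposition \ref{Z1}. The group $\mF_n'$ fixes the cocycles in $\mE_n$, since their values lie in $P_{m-1}$.

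Finally, let $\s\in\UAut_K(P_m)$ with $\s(x_i)=x_i+a_i$, and let $c(v)=s_i(v(x_i))$ be a cocycle in the $i$-th summand of $\mE_n$. On $P_{i-1}$ the operator $s_i$ commutes with $\s$ and with $\gu_m$. Therefore
$$(\s\cdot c)(v)=s_i(v(x_i+a_i))=c(v)+v(s_i(a_i)),$$
that is, $\s\cdot c-c=d(s_i(a_i))\in\Omega_m$. So $\mE_n$ normalizes $U_n$. By Theorem \ref{main}.(1), $U_n$ is normal in $G_n$ and has the complement $\mT^n\ltimes(\mF_n'\times\mE_n)$.

2. Over a $\Q$-algebra every closed form is exact, and $\theta_{dh}$ is conjugation by $x_n\mapsto x_n-h$. Moreover, $\der_i^{[j]}=\der_i^j/j!$. $\Box$

\medskip

Both changes to (\ref{Bav}) are needed over $\Z$: the form $x_1dx_1$ is not exact, and $1+\der_m^{[2]}\notin\Z[[\der_m]]$.

{\bf Prime characteristic}. Let $pK=0$. Then (\ref{adm}) says that $f_\alpha$ is an arbitrary element of $K[x_1^p,\ldots,x_m^p]$ if all the coordinates of $\alpha$ after its first nonzero one are congruent to $-1$ modulo $p$ (this includes $\alpha=0$), and that $f_\alpha=0$ otherwise.

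\begin{theorem}\label{charp}
Let $pK=0$ for a prime $p$. Let $J$ be as in Proposition \ref{units}.(2), and let $R$ be the $K$-span of the monomials $x^\beta$ with $\beta\in\N^{n-2}\setminus p\N^{n-2}$.
\begin{enumerate}
\item $G_n=(\Omega_m\times\mE_n)\rtimes\Big(\big(((1+J)\rtimes\GL_\infty(K[x_1^p,\ldots,x_{n-2}^p]))\rtimes\tau(R)\big)\rtimes D_m\Big)$. If $K$ is reduced then $D_m=K^*\times\TAut_K(P_{n-2})$.
\item Every countable group embeds in $G_n$.
\item The subgroup $\UAut_K(P_n)_n$ is not normal in $G_n$, and the ideal $K\der_n$ is not characteristic.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. We have $P_{m-1}=C_{m-1}\oplus R$. Combine Theorem \ref{main}.(1), Theorem \ref{norm}.(3) and Proposition \ref{units}.(2). If $K$ is reduced then $C_i^*=K^*$, and all $\nu_i$ in (\ref{Delta}) vanish.

2. The group $\GL_\infty$ contains all permutations of a countable basis.

3. The elements of $\UAut_K(P_n)_n$ fix $\der_n$, and $\tau(1)$ is one of them. Let $f\in\GL_\infty(C_{m-1})$ interchange $1$ and $x_m^p$ and fix the other powers of $x_m^p$. Then $f\tau(1)f^{-1}(1)=f(x_m^p+1)=1+x_m^p$. So this conjugate of $\tau(1)$ sends $\der_n$ to $(1+x_m^p)\der_n$. $\Box$

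\section{The automorphism groups of the Lie algebras $\gu_\infty$ and $\hu_\infty$}

In this section we pass to the limit in Theorem \ref{main}. Let $\Delta_\infty$ be the group of $K$-algebra automorphisms of $P_\infty$ given by (\ref{Delta}) for all $i\geq1$.

\begin{theorem}\label{inf}
For every $K$, the action by conjugation gives isomorphisms
\begin{enumerate}
\item $\Aut_K(\hu_\infty)\simeq\Delta_\infty$;
\item $\Aut_K(\gu_\infty)\simeq\{\s\in\Delta_\infty\,|\,\text{for each } j,\ \der_j(\s(x_i))=\der_j(\s^{-1}(x_i))=0\text{ for all but finitely many } i\}$.
\end{enumerate}
No continuity of the automorphisms is assumed.
\end{theorem}

{\it Proof}. The group $\Delta_\infty$ acts on $\hu_\infty$ by Proposition \ref{tri}. By Lemma \ref{same}, only its identity element commutes with $\gu_\infty$.

Let $L$ be either algebra and $\theta\in\Aut_K(L)$. By Theorem \ref{chain}, $\theta$ induces an automorphism $\theta_k$ of $L/L_{k+1}=\gu_k$ for each $k$. Theorem \ref{main}.(2), applied to $\theta_{k+1}$, shows that $\theta_k$ is conjugation by some $\s_k\in\Delta_k$. The restriction $\s_{k+1}|_{P_k}$ also induces $\theta_k$. By Lemma \ref{same}, $\s_{k+1}$ and $\s_k$ agree on $P_{k-1}$. Hence the maps $\s_{k+1}|_{P_k}$ are the restrictions of a single element $\s\in\Delta_\infty$. For $v\in L$, the derivations $\theta(v)$ and $\s v\s^{-1}$ agree on every $P_k$, so they are equal.

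This proves statement 1, and it identifies $\Aut_K(\gu_\infty)$ with the stabilizer of $\gu_\infty$ in $\Delta_\infty$. We have $(\s^{-1}a\der_j\s)(x_i)=\s^{-1}(a\der_j(\s(x_i)))$. So $\s^{-1}\gu_\infty\s\subseteq\gu_\infty$ iff, for each $j$, $\der_j(\s(x_i))=0$ for all but finitely many $i$. Apply this to $\s$ and $\s^{-1}$. $\Box$

\section{Isomorphisms of the Lie rings of triangular derivations}

In this section the assumption of $K$-linearity is dropped. We use the classical method of recovering the scalars from the centroid (Chapter X, \cite{Jac}).

Let $L$ be a triangular algebra over $K$ of rank $n$, where $2\leq n\leq\infty$. An element $z\in L$ commutes with all the $\der_j$ iff $z(x_i)\in C_{i-1}$ for all $i$. For such $z$,
\begin{equation}\label{zw}
[z,w](x_i)=z(w(x_i))\qquad(w\in L).
\end{equation}
In particular, $[z,x_j\der_{j+1}]=z(x_j)\der_{j+1}$ for $j<n$. So the centre $Z(L)$ is $C_{n-1}\der_n$ if $n<\infty$, and it is zero if $n=\infty$. It lies in $[L,L]$, since $z=[\der_1,x_1z]$ for $z\in Z(L)$.

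{\bf The centroid}. Let $\Gamma(L)$ be the ring of additive maps $\gamma:L\to L$ such that $\gamma([u,v])=[\gamma(u),v]=[u,\gamma(v)]$ for all $u,v\in L$. It contains $K$. Its elements with image in $Z(L)$ form an ideal $\Gamma_0(L)$.

\begin{lemma}\label{centroid}
$\Gamma(L)=K\oplus\Gamma_0(L)$. Hence $\Gamma(L)/\Gamma_0(L)\simeq K$.
\end{lemma}

{\it Proof}. The sum is direct, because $\la\der_1$ is not central for $0\neq\la\in K$. Let $\gamma\in\Gamma(L)$. The element $\gamma(\der_1)$ commutes with everything that commutes with $\der_1$. This includes all $\der_j$, and $x_j\der_{j+1}$ for $2\leq j<n$. Hence $\gamma(\der_1)\in\la\der_1+Z(L)$ for some $\la\in K$. After subtracting $\la$, we may assume that $\gamma(\der_1)$ is central. Then $\gamma(\der_j)=[\gamma(\der_1),x_1\der_j]=0$ for $j\geq2$. So $[\der_j,\gamma(v)]=[\gamma(\der_j),v]=0$ for all $j$ and $v$, and (\ref{zw}) applies to every $z\in\gamma(L)$.

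Fix $v\in L$ and $j<n$, and let $w=x_j^k\der_{j+1}$. Evaluating $[\gamma(v),w]=-[\gamma(w),v]$ at $x_{j+1}$ gives
$$kx_j^{k-1}\,\gamma(v)(x_j)=-\gamma(w)(v(x_{j+1})).$$
The elements of $L$ do not raise the degree in $x_j$ on $P_j$. So the degree in $x_j$ of the right-hand side is bounded independently of $k$. Hence $k\,\gamma(v)(x_j)=0$ for all large $k$, and $\gamma(v)(x_j)=0$. Therefore $\gamma(v)\in Z(L)$. $\Box$

\medskip

{\bf The automorphism group of the Lie ring $L$}. The group $\Aut(K)$ acts on $L$ through the coefficients. Let ${\cal Z}(L)$ be the set of maps $1+\zeta$, where $\zeta:L\to Z(L)$ is additive and vanishes on $[L,L]$ and on all the monomials $x^\alpha\der_i$. The product of any two such maps $\zeta$ is zero. So ${\cal Z}(L)$ is an abelian group of automorphisms of the Lie ring $L$. It is trivial if $n=\infty$.

\begin{theorem}\label{ring}
Let $L$ and $L'$ be triangular algebras of rank at least $2$ over $K$ and $K'$.
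\begin{enumerate}
\item The Lie rings $L$ and $L'$ are isomorphic iff $K\simeq K'$ and they are of the same type: both $\gu_n$ for the same finite $n$, both $\gu_\infty$, or both $\hu_\infty$.
\item Every automorphism of the Lie ring $L$ is a unique product $\iota\,\theta'\,\eta$ with $\iota\in\Aut(K)$, $\theta'\in\Aut_K(L)$ and $\eta\in{\cal Z}(L)$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Sufficiency is clear. Let $\theta:L\to L'$ be an isomorphism. Conjugation by $\theta$ maps $\Gamma(L)$ onto $\Gamma(L')$ and $\Gamma_0(L)$ onto $\Gamma_0(L')$. By Lemma \ref{centroid}, it induces a ring isomorphism $\iota:K\to K'$. By Theorem \ref{chain}, the ranks are equal and $\theta$ respects the filtrations. The map $L\to\varprojlim L/L_i$ is surjective for $\hu_\infty$ but not for $\gu_\infty$, so the types agree.

2. Let $\theta$ be an automorphism and let $\iota$ be as above. Replacing $\theta$ by $\iota^{-1}\theta$, we may assume that
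$$\theta(\la u)-\la\theta(u)\in Z(L)\qquad(\la\in K,\ u\in L).$$
If $n=\infty$ then $\theta$ is $K$-linear. Let $n<\infty$, and let $\theta'$ be the $K$-linear map that agrees with $\theta$ on the monomials. The bracket of two monomials is an integer multiple of a monomial, so $\theta'$ preserves the bracket. The image of $\theta'-\theta$ is central, so $\theta'=\theta$ on $[L,L]$. Thus $\theta^{-1}\theta'\in{\cal Z}(L)$. In particular, $\theta'$ is bijective and $\theta\in\theta'{\cal Z}(L)$.

In any product $\iota\,\theta'\,\eta$, the factor $\iota$ is determined by the action on $\Gamma(L)/\Gamma_0(L)$. The factor $\theta'$ is then determined by the values on the monomials if $n<\infty$, while $\eta=1$ if $n=\infty$. This proves uniqueness. $\Box$

\end{document}
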